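\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Doubling inequalities at edges and vertices for the Lam\'e and Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a doubling inequality for the Lam\'e and Stokes systems with variable coefficients at every boundary point of a curved polyhedron in dimension $n\ge3$. Each face may be clamped or free of traction. The coefficients and the faces need not be analytic: it suffices that they lie in a Gevrey class determined by the tangent cone. In particular, no nontrivial solution vanishes to infinite order at an edge or a vertex. We prove the last statement also for steady Navier--Stokes flows in three-dimensional polyhedra with analytic faces. The proofs combine a Carleman estimate that has an exponentially large constant with analytic continuation in the radial variable.
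\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge3$, let $\omega\subset S^{n-1}$ be open and connected, and let $\Gamma\subset\partial\omega$ be closed. We write $K$ for the cone over $\omega$, $B_r$ for the ball of radius $r$ centered at $0$, and $K_r=K\cap B_r$. The pair $(\omega,\Gamma)$ is assumed to be piecewise smooth in the following sense.

\begin{definition}
A polyhedral pair $(\cC,\Gamma_\cC)$ in $\R^d$ consists of a Lipschitz domain $\cC$ (possibly $\R^d$) whose closure is a finite union of closed convex polyhedral cones, and a finite, possibly empty, union $\Gamma_\cC\subset\partial\cC$ of such cones of dimension $d-1$. All cones have vertex $0$. We call $(\omega,\Gamma)$ piecewise smooth if at every point of $\overline\omega$ there is a $C^1$ chart, centered at that point, in which $(\omega,\Gamma)$ coincides with a polyhedral pair in $\R^{n-1}$.
\end{definition}

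For $n=3$ this covers every curvilinear polygon $\omega$ without cusps, with $\Gamma$ any union of sides. Thus $K$ may be a half-space, a wedge, a circular cone or a polyhedral cone, convex or not. Let $\Psi$ be a diffeomorphism defined near $\overline{B_1}$ with $\Psi(0)=0$ and $D\Psi(0)=I$, and put
\[
\Omega_r=\Psi(K_r),\qquad \Omega=\Omega_1 .
\]
Up to scaling, this describes a curved polyhedron near any of its boundary points. In $\Omega$ we consider
\begin{equation}\label{sys}
\begin{cases}
\div S-b\cdot\nabla u+\rho u=0,\qquad S=2\mu(\nabla u)^\circ-pI,\\
\div u+\kappa p=0,
\end{cases}
\end{equation}
where $N^\circ=\frac12(N+N^t)-\frac1n(\tr N)I$ for a matrix $N$. The coefficients are real, $\mu>0$ on $\overline\Omega$, and either $\kappa>0$ on $\overline\Omega$ or $\kappa\equiv0$. The first case is the Lam\'e system, with $\kappa^{-1}=\lambda+2\mu/n$. The second is the Stokes system.

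We impose $u=0$ on the part $\Gamma_0=\Psi(\{r\theta:0<r<1,\ \theta\in\Gamma\})$ of the lateral boundary, and zero traction on the rest of it. Thus a solution is a pair $(u,p)\in H^1(\Omega)^n\times L^2(\Omega)$ with $u=0$ on $\Gamma_0$, $\div u+\kappa p=0$, and
\begin{equation}\label{weak}
\int_\Omega S:\nabla v+(b\cdot\nabla u-\rho u)\cdot v\,dx=0
\end{equation}
for all $v\in H^1(\Omega)^n$ vanishing on $\Gamma_0$ and near $\Psi(\partial B_1)$.

At interior points, strong unique continuation for these systems is well understood; see \cite{am,luw}. Interior doubling inequalities for the Lam\'e system hold even for Lipschitz $\mu$ and bounded $\lambda$ \cite{klw}. At the boundary, scalar second order equations can be treated by the frequency function, for instance in convex domains \cite{aek} and in cones \cite{dfv}. For plates and for elasticity, smooth boundaries in the plane were treated in \cite{arv,mrv}.

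At a corner a solution is in general not smooth, and its Taylor series is replaced by an expansion in terms $r^z(\ln r)^jU(\theta)$, see \cite{kon,mr}. This expansion describes the solution only if it is not identically zero. One therefore has to exclude zeros of infinite order, the ``strong zeros'' studied by Kozlov, Kondrat'ev and Maz'ya \cite{kkm}. Kozlov \cite{koz} excluded them for homogeneous constant coefficient problems in a plane angle, in particular when the principal part is a power of a second order operator. For homogeneous constant coefficient problems in a cone with smooth section, one can use the Phragm\'en--Lindel\"of method of Agmon and Nirenberg \cite{an}. We know of no earlier result for \eqref{sys} with variable coefficients, or with curved faces, at an edge or a vertex in dimension $n\ge3$, nor of a doubling inequality at such points.

Our purpose is to prove such results. The difficulty is that the operator pencil on $\omega$ is not self-adjoint. No monotone frequency is available, and the distance to the spectrum does not control the resolvent.

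Recall that $f$ belongs to the Gevrey class $G^s$ if $|\partial^\alpha f|\le M_0^{1+|\alpha|}(\alpha!)^s$ for some $M_0$ and all $\alpha$. Fix a ball $B_*$ with closure in $\Omega$. For a solution with $u\not\equiv0$ set
\[
m=2+\ln\frac{\|u\|_{L^2(\Omega)}}{\|u\|_{L^2(B_*)}} .
\]
This number is finite by interior unique continuation. We can now give the main results.

\begin{theorem}\label{thm1}
There is $s_0>1$, depending only on $K$, with the following property. Suppose that $\Psi\in G^{s_0}$ near $\overline{B_1}$ and $\mu,\kappa,b,\rho\in G^{s_0}$ near $\overline\Omega$. Then every solution with $u\not\equiv0$ satisfies
\[
\|u\|_{L^2(\Omega\cap B_r)}\ge r^{Cm^{8n+8}}\|u\|_{L^2(\Omega)},\qquad 0<r\le\tfrac12,
\]
where $C$ does not depend on $u$ or $r$.
\end{theorem}

\begin{theorem}\label{thm2}
Under the same assumptions,
\[
\|u\|_{L^2(\Omega\cap B_{2r})}\le \exp(Cm^{8n+8})\,\|u\|_{L^2(\Omega\cap B_r)}\qquad\text{for all }r>0 .
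\]
\end{theorem}

The class $G^{s_0}$ contains the analytic functions and also nonzero functions with compact support. The theorems apply, for example, to all elastic and Stokes eigenfunctions of a Lipschitz polyhedron, at every boundary point. Our third result is nonlinear.

\begin{theorem}\label{thm3}
Let $n=3$, $\Gamma=\partial\omega$, and let $\Psi$ be real analytic. Let $(u,p)\in H^1(\Omega)^3\times L^2(\Omega)$ be a weak solution of
\[
-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \div u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma_0 .
\]
If $\|u\|_{L^2(\Omega\cap B_r)}=O(r^N)$ as $r\to0$ for every $N$, then $u\equiv0$.
\end{theorem}

We do not know whether Theorems \ref{thm1} and \ref{thm2} remain true for all smooth coefficients, and we do not claim that the exponent $8n+8$ is sharp. A restriction on the Gevrey index also occurs in the interior problem for operators with complex coefficients \cite{cgt}.

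The proof has three parts. First, a Carleman estimate with constant $\exp(\tau^{2n+1})$ gives doubling at all sufficiently small scales, provided that a lower bound for the solution is known at one suitable scale. Here we follow \cite{klw} in taking the slope $\tau$ of the weight away from the spectrum and choosing its size according to the growth of the solution. Second, for analytic coefficients the lower bound comes from continuation in $t=-\ln r$ to a sector of opening almost $\pi$. The use of resolvent growth together with the Phragm\'en--Lindel\"of principle goes back to \cite{an}. Third, on $B_r$ a Gevrey coefficient differs from a polynomial by $\exp(-r^{-c})$. If $c$ is large, this error is negligible even against the crude lower bound given by interior propagation of smallness.

\section{Reduced system}\label{sec2}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the solution and of the scale. Norms without a subscript are $L^2$ norms or operator norms, and $\|\cdot\|_A$ is the $L^2$ norm over $A$. Dot products are bilinear. We normalize $\mu(0)=1$ and put $\kappa_0=\kappa(0)$.

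We use two reductions of \eqref{sys}. The first is the usual interior one; compare \cite{am}. Inside $\Omega$ the solution is smooth, and
\[
\div S=\mu\Delta u+\mu(1-\tfrac2n)\nabla\div u-\nabla p+2(\nabla u)^\circ\nabla\mu .
\]
Since $\div u=-\kappa p$, the first equation of \eqref{sys} expresses $\Delta u$ by first derivatives of $(u,p)$. Its divergence then does the same for $(1+2(1-\frac1n)\mu\kappa)\Delta p$. Hence $w=(u,p)$ satisfies $|\Delta w|\lesssim|\nabla w|+|w|$. The classical Carleman estimate for the Laplacian with a fixed weight (see \cite{ll}), applied to each component, gives
\begin{equation}\label{three}
\|w\|_{B_{2\delta}(x)}\lesssim\|w\|_{B_\delta(x)}^{\vartheta}\|w\|_{B_{4\delta}(x)}^{1-\vartheta}
\end{equation}
for all sufficiently small balls $B_{4\delta}(x)\subset\Omega$. The exponent $\vartheta\in(0,1)$ depends only on $n$.

The second reduction is to a cylinder. For $x=\Psi(e^{-t}\theta)$ write
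\[
u=e^{(n-2)t/2}U(t,\theta),\qquad p=e^{nt/2}P(t,\theta),\qquad W=(U,P),
\]
where $U$ is taken in Cartesian components. Put
\[
JW=(\nabla_\theta U,\partial_tU,U,P),\qquad DU=\nabla_\theta U-\big(\partial_tU+\tfrac{n-2}2U\big)\otimes\theta .
\]
All pairs $W=(U,P)$ and test pairs $\Phi=(V,Q)$ on the cylinder are understood to have $JW,J\Phi\in L^2_{loc}$ and first component zero on $\R\times\Gamma$. Define the symmetric matrix $\cA(\theta)$ by
\begin{equation}\label{form}
\cA JW\cdot J\Phi=2(DU)^\circ:DV-P\tr DV-Q\tr DU-\kappa_0PQ .
\end{equation}
Given a bounded matrix $\cB(t,\theta)$, we write $\cL_\cB W=G$ if
\[
\iint(\cA+\cB)JW\cdot J\Phi\,d\theta\,dt=\iint G\cdot J\Phi\,d\theta\,dt
\]
for all $\Phi$ with compact support in $t$. We write $\cL$ when $\cB=0$.

After the change of variables, \eqref{weak} and the second equation of \eqref{sys} become $\cL_\cB W=0$ for $t>0$. The matrix $\cB$ collects the deviations of $D\Psi,\mu,\kappa$ from their values at $0$, and the lower order terms, which carry factors $e^{-t}$ and $e^{-2t}$. If the data lie in $G^s$, then as a function of $r=e^{-t}\in[0,1]$
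\begin{equation}\label{gev}
\cB|_{r=0}=0,\qquad \|\partial_r^j\cB\|_{L^\infty}\le M_0^{j+1}(j!)^s
\end{equation}
for some $M_0$. For a cut-off function $\chi(t)$, the Leibniz rule gives
\begin{equation}\label{cut}
\cL_\cB W=0\quad\Longrightarrow\quad\cL_\cB(\chi W)=G,\qquad |G|\lesssim|\chi'||JW| .
\end{equation}
We measure $W$ by the nonincreasing function
\[
F(T)=\|JW\|_{(T,\infty)\times\omega}.
\]
By Hardy's inequality along rays,
\begin{equation}\label{equiv}
F(T)\approx\|\nabla u\|_{\Omega_r}+r^{-1}\|u\|_{\Omega_r}+\|p\|_{\Omega_r},\qquad r=e^{-T}.
\end{equation}

Next we introduce the pencil. Let $X$ be the space of $(U,P)\in H^1(\omega)^n\times L^2(\omega)$ with $U=0$ on $\Gamma$. For $z\in\C$ put $J_zW=(\nabla_\theta U,-zU,U,P)$ and define $A(z):X\to X'$ by
\[
\langle A(z)W,\Phi\rangle=\int_\omega\cA J_zW\cdot J_{-z}\Phi .
\]
Its transpose is $A(-z)$. Where $A(z)$ is invertible, we set $M(z)=J_zA(z)^{-1}J_{-z}^t$. This is an operator on vector valued $L^2(\omega)$.

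\begin{proposition}\label{sector}
For every $\beta<\pi/2$ there are $\sigma_0$ and $C$ such that $A(z)$ is invertible and $\|M(z)\|\le C$ whenever $|\Im z|\ge\sigma_0$ and $|\Re z|\le|\Im z|\tan\beta$.
\end{proposition}

The proof is given in the appendix. Since $A(z)-A(z')$ is compact, $A(z)$ is invertible outside a discrete set, and $M$ is meromorphic.

With the notation $\widehat Y(z)=\int e^{zt}Y\,dt$, the equation $\cL Z=G$ becomes $\widehat{JZ}=M\widehat G$. Suppose that $A(z)$ is invertible on the line $\Re z=c$. By Plancherel's theorem, for every $G$ with $e^{ct}G\in L^2$ there is then a unique $Z$ with $\cL Z=G$ and $e^{ct}JZ\in L^2$, and
\begin{equation}\label{solve}
\|e^{ct}JZ\|\le\sup_{\Re z=c}\|M(z)\|\;\|e^{ct}G\| .
\end{equation}
The supremum is finite by Proposition \ref{sector}. All but countably many $c$ are admissible here.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

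From now on
\[
q=2n+1,\qquad \gamma=1+\frac1{2q}.
\]
We start with the Carleman estimate.

\begin{theorem}\label{carleman}
For every sufficiently large $N$ there is $\tau\in[N,2N]$ such that
\begin{equation}\label{carl}
\|e^{\tau t}JZ\|\le e^{\tau^q}\|e^{\tau t}G\|
\end{equation}
whenever $\cL Z=G$ on $\R\times\omega$ and $e^{\tau t}JZ\in L^2$.
\end{theorem}

\begin{proof}
Fix $z_0$ with $A(z_0)$ invertible and write $A(z)=A(z_0)(I-H(z))$. Every term of $A(z_0)-A(z)$ contains an undifferentiated $U$ or $V$. It therefore factors through the embedding $H^1(\omega)\subset L^2(\omega)$ or its transpose, whose singular values are $O(j^{-1/(n-1)})$. So $H(z)$ belongs to the Schatten class of order $n$, with norm $O((1+|z|)^2)$.

The regularized determinant $d(z)=\det_n(I-H(z))$ is entire and $d(z_0)=1$. By the standard determinant bounds \cite[Section XI.9]{ds},
\[
|d(z)|+\|d(z)(I-H(z))^{-1}\|\le\exp\big(C(1+|z|)^{2n}\big).
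\]
By Jensen's formula, $d$ has $O(N^{2n})$ zeros in $|z|\le100N$. Choose $\tau\in[N,2N]$ at distance at least $N^{-2n}$ from all their real parts. Divide $d$ by the Blaschke product of these zeros for that disc, and apply Harnack's inequality to the logarithm of the modulus of the quotient. This yields
\[
\ln|d(\tau+i\sigma)|\ge-CN^{2n}\ln N,\qquad|\sigma|\le2N .
\]
Hence $\|M(\tau+i\sigma)\|\le e^{\tau^q}$ for these $\sigma$ if $N$ is large. For $|\sigma|\ge2N$ we use Proposition \ref{sector} with $\beta=\pi/4$. Now \eqref{carl} follows from \eqref{solve}.
\end{proof}

We also need a Caccioppoli inequality with no pressure on the right; compare \cite{gm}. When $\kappa\equiv0$ and $\Gamma=\partial\omega$, a constant may be added to $p$. In this case let $c_r$ be the mean of $p$ over $\Omega_r$. In all other cases let $c_r=0$.

\begin{lemma}\label{cacc}
Let $(u,p)$ satisfy \eqref{weak} with right hand side $\int f:\nabla v$, the other conditions being unchanged. Then for $0<r<r'\le\min(2r,1)$,
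\[
\|\nabla u\|_{\Omega_r}+\|p-c_r\|_{\Omega_r}\lesssim(r'-r)^{-1}\|u\|_{\Omega_{r'}}+\|f\|_{\Omega_{r'}} .
\]
\end{lemma}

\begin{proof}
The sets $\Omega_r$ are John domains with uniform constants. On them Korn's inequality holds, and $\div v=g$ can be solved in $H^1_0$ for $g\in L^2$ of mean zero, with scale invariant bounds \cite{adm}. We have
\begin{equation}\label{press}
\|p-c_r\|_{\Omega_r}\lesssim\|\nabla u\|_{\Omega_r}+\|u\|_{\Omega_r}+\|f\|_{\Omega_r}.
\end{equation}
This is clear if $\kappa>0$. If $\kappa\equiv0$, we test with a solution of the divergence equation to bound $p$ minus its mean. If moreover $\Gamma\ne\partial\omega$, a test function at scale $r$ with nonzero flux through a free face bounds the mean.

Let $r\le r_1<r_2\le r'$, and let $\chi$ be a cut-off equal to $1$ on $\Omega_{r_1}$ and to $0$ outside $\Omega_{r_2}$. Replace $p$ by $p-c_{r_2}$ and test with $\chi^2u$. The main term is $\int\chi^2(2\mu|(\nabla u)^\circ|^2+\kappa p^2)$, which controls the symmetric gradient on $\Omega_{r_1}$. By Korn's inequality and \eqref{press},
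\[
\|\nabla u\|_{\Omega_{r_1}}\le\tfrac12\|\nabla u\|_{\Omega_{r_2}}+C(r_2-r_1)^{-1}\|u\|_{\Omega_{r'}}+C\|f\|_{\Omega_{r'}} .
\]
The usual iteration removes the first term on the right, and \eqref{press} completes the proof.
\end{proof}

The following form of the Phragm\'en--Lindel\"of principle will be used twice.

\begin{lemma}\label{pl}
Let $\zeta_0\in\R$, and let $h\ge0$ be superharmonic in $\{|\arg(\zeta-\zeta_0)|<\pi/(2\gamma)\}$. Then for $T\ge1$,
\[
\inf_{T\le x\le2T}h(\zeta_0+x)\lesssim T^\gamma h(\zeta_0+\tfrac12).
\]
\end{lemma}

\begin{proof}
The map $(\zeta-\zeta_0)^\gamma$ takes the sector to the right half-plane. By scaling and Hopf's lemma, the harmonic measure of the slit $[T^\gamma,(2T)^\gamma]$ at the point $2^{-\gamma}$ is at least $cT^{-\gamma}$. Apply the minimum principle.
\end{proof}

The next two lemmas concern an arbitrary solution $W$ on $t>0$ with $0<F(0)<\infty$. In them $m\ge1$ denotes any number such that
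\begin{equation}\label{index}
F(0)\le e^mF(1).
\end{equation}
We say that $\cB$ is \emph{$\eta$-analytic} if $\cB=\sum_{k\ge1}e^{-kt}\cB_k(\theta)$ with $\sum_k\|\cB_k\|_{L^\infty}\le\eta$. The number $\eta\in(0,1)$ will be small, depending only on $K,\Gamma,\kappa_0$.

\begin{lemma}\label{lower}
If $\cB$ is $\eta$-analytic, $\cL_\cB W=0$ for $t>0$, and \eqref{index} holds, then
\[
F(T)\ge\exp(-CmT^\gamma)F(0),\qquad T\ge1 .
\]
\end{lemma}

\begin{proof}
Normalize $F(0)=1$. Let $\chi=0$ for $t\le1/8$ and $\chi=1$ for $t\ge1/4$, and put $Y=J(\chi W)$. By \eqref{cut}, $\cL_\cB(\chi W)=G$ with $G$ supported in $[0,1/4]$ and $\|G\|\lesssim1$.

Put $\beta_1=\pi/(2\gamma)$ and fix $\beta\in(\beta_1,\pi/2)$. Take $\sigma_0\ge\cot\beta$ as in Proposition \ref{sector} and let
\[
\mathcal G=\{z:\ |\Im z|>\sigma_0,\ \Re z<|\Im z|\tan\beta\}.
\]
This set is invariant under $z\mapsto z-1$, and $M$ is bounded on $\mathcal G\cap\{\Re z>-1\}$. The transform $\widehat Y$ is holomorphic for $\Re z<0$ and bounded for $\Re z\le-1/2$. For $z\in\mathcal G$ with $-1<\Re z<0$ it satisfies
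\[
\widehat Y(z)=M(z)\Big(\widehat G(z)-\sum_{k\ge1}\cB_k\widehat Y(z-k)\Big).
\]
This formula continues $\widehat Y$ holomorphically to all of $\mathcal G$, one unit strip at a time. We have $\|\widehat G(z)\|\lesssim e^{(\Re z)_+/4}$. So if $\eta$ is small, induction over the strips gives
\begin{equation}\label{hatY}
\|\widehat Y(z)\|\lesssim e^{(\Re z)_+/4},\qquad z\in\mathcal G .
\end{equation}

In the inversion formula $Y(t)=\frac1{2\pi i}\int_{i\R}e^{-zt}\widehat Y(z)\,dz$ we keep the segment $|\Im z|\le2\sigma_0$. For $t>1/4$ we move the two remaining half-lines to the rays
\[
z=\pm2i\sigma_0+\xi e^{\pm i(\pi/2-\beta_1)},\qquad\xi\ge0 .
\]
This is justified by \eqref{hatY}, after convolving $Y$ with a mollifier supported in $[0,\varepsilon]$ and then letting $\varepsilon\to0$.

The resulting formula defines $f(\zeta)=Y(\zeta+\cdot)\in L^2((0,\infty)\times\omega)$ as a holomorphic function in the sector $|\arg(\zeta-\frac12)|<\beta_1$. Indeed, the segment is estimated by Plancherel's theorem. On the rays we use \eqref{hatY} together with
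\[
|e^{-z\zeta}|\le e^{2\sigma_0|\zeta|}e^{-\Re z/2},\qquad \|e^{-zt}\|_{L^2(0,\infty)}=(2\Re z)^{-1/2}.
\]
We obtain $\|f(\zeta)\|\lesssim e^{2\sigma_0|\zeta|}$. Moreover $\|f(T)\|=F(T)$ for real $T>1/2$.

Since $|\zeta|\lesssim\Re\zeta$ in the sector, the function $h=C+C\Re\zeta-\ln\|f\|$ is nonnegative and superharmonic there if $C$ is large. By \eqref{index}, $h(1)\lesssim m$. Lemma \ref{pl} provides a real $\zeta\ge T$ with $-\ln F(\zeta)\lesssim mT^\gamma$. As $F(T)\ge F(\zeta)$, the lemma follows.
\end{proof}

We now combine this lower bound with the Carleman estimate. A small error that is not analytic is allowed.

\begin{lemma}\label{doub}
There is $C_1$ with the following property. Let $\cB=\cB'+\cB''$, where $\cB'$ is $\eta$-analytic and $|\cB''|\le e^{-E}e^{-t}$. Assume that $\cL_\cB W=0$ for $t>0$, that \eqref{index} holds, and that $E\ge C_1m^{4n+4}$. Then
\[
F(T)\le\exp(Cm^{4n+4})F(T+1)\qquad\text{for all }T\ge0 .
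\]
\end{lemma}

\begin{proof}
Normalize $F(0)=1$, and fix $c\in(0,1)$ for which \eqref{solve} holds. Extend $\cB'$ and $\cB''JW$ by zero to $t<0$. For small $\eta$ a Neumann series gives $Z_1$ with
\[
\cL_{\cB'}Z_1=-\cB''JW,\qquad\|e^{ct}JZ_1\|\lesssim e^{-E}.
\]
Then $\cL_{\cB'}(W-Z_1)=0$ for $t>0$, and $W-Z_1$ satisfies \eqref{index} with $m+2$ in place of $m$. Applying Lemma \ref{lower} to it, we find a constant $C_2$ such that
\begin{equation}\label{low2}
F(T)\ge\exp(-C_2mT^\gamma)\qquad\text{if }T\ge1\text{ and }C_2mT^\gamma\le E/2 .
\end{equation}

Take $\tau\in[C_3m^2,2C_3m^2]$ from Theorem \ref{carleman}, and put $T_0=2\tau^q$ and $T_1=2T_0$. Since $q\gamma=q+\frac12$, we can fix $C_3$ so large that
\begin{equation}\label{choice}
C_2m(T_1+1)^\gamma\le\tau^{q+1}.
\end{equation}
Note that $\tau^{q+1}\lesssim m^{4n+4}$. We now fix $C_1$ so large that \eqref{low2} holds for $1\le T\le T_1+1$.

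Let $T'\ge T_1$. Let $\chi$ be supported in $[T_0,T'+1]$ and equal to $1$ on $[T_0+1,T']$, with $|\chi'|\lesssim1$. Apply \eqref{carl} to $\chi W$. On the support of $\chi$ we have $|\cB|\le2e^{-T_0}\le\frac12e^{-\tau^q}$, so the term containing $\cB$ is absorbed. By \eqref{cut},
\[
\|e^{\tau t}JW\|_{(T_0+1,T')\times\omega}\lesssim e^{\tau^q+\tau}\big(e^{\tau T_0}+e^{\tau T'}F(T')\big).
\]
With $\Lambda=e^{2\tau^q}$ this implies
\begin{equation}\label{two}
e^{\tau T}F(T)\le\Lambda\big(e^{\tau T_0}+e^{\tau T'}F(T')\big),\qquad T_1\le T\le T' .
\end{equation}
On the other hand, $\tau(T_1-T_0)=2\tau^{q+1}$. So \eqref{low2} and \eqref{choice} give
\[
e^{\tau T_1}F(T_1)\ge e^{\tau^{q+1}}e^{\tau T_0}\ge2\Lambda e^{\tau T_0}.
\]
Comparing this with \eqref{two} at $T=T_1$, we see that $e^{\tau T_0}\le e^{\tau T'}F(T')$ for every $T'\ge T_1$. Hence \eqref{two} with $T'=T+1$ yields
\[
F(T)\le2\Lambda e^\tau F(T+1),\qquad T\ge T_1 .
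\]
For $0\le T\le T_1$ we have $F(T)\le1\le e^{\tau^{q+1}}F(T+1)$, by \eqref{low2} and \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Here $m$ is again the number defined in the introduction. Normalize $\|u\|_\Omega+\|p\|_{B_*}=1$. Fix $r_1\in(\frac12,1)$ with $\overline{B_*}\subset\Omega_{r_1}$. By Lemma \ref{cacc}, the norms of $u,\nabla u,p$ on $\Omega_{r_1}$ are bounded; the constant $c_{r_1}$ is controlled by $\|p\|_{B_*}$. In particular $F(1)\lesssim1$. Also $\|u\|_{B_*}+\|p\|_{B_*}\ge e^{-m}$.

We first derive a crude lower bound. Join $B_*$ to a ball inside $\Omega_{e^{-T}}$ by a chain of balls to which \eqref{three} applies. Near the origin let the chain follow a fixed interior ray of $K$, with geometrically decreasing radii. Since $D\Psi(0)=I$, at most $C+C_KT$ balls are needed, where $C_K$ depends only on $K$. Iterating \eqref{three} and using \eqref{equiv}, we get
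\begin{equation}\label{crude}
F(T)\ge\exp(-Cme^{\ell T}),\qquad T\ge1,
\end{equation}
with $\ell>0$ depending only on $K$. We define
\[
s_0=1+\frac1{(16n+16)\ell}.
\]

Let $e^{\ell T_*}=C_4m$, where $C_4$ is large. By \eqref{crude}, the translate $W(T_*+\cdot)$ satisfies \eqref{index} with $m'=CC_4m^2$ in place of $m$. Let $k$ be the integer part of $(C_4m)^{8n+8}$, so that $k^{s_0-1}\le e^{T_*/2}$. Expand $\cB(T_*+t)$ by Taylor's formula in $r=e^{-T_*-t}$ up to degree $k-1$. By \eqref{gev}, the term of degree $j$ is bounded by
\[
M_0\big(M_0e^{-T_*/2}\big)^je^{-jt},\qquad1\le j<k,
\]
and the remainder obeys the same bound with $j=k$. For large $C_4$ the Taylor polynomial is therefore $\eta$-analytic, the remainder is at most $e^{-k}e^{-t}$, and $k\ge C_1(m')^{4n+4}$. Lemma \ref{doub} now gives
\begin{equation}\label{Fdoub}
F(T)\le\exp(Cm^{8n+8})F(T+1)
\end{equation}
for $T\ge T_*$. For $1\le T\le T_*$ the same inequality follows from \eqref{crude}. Notice that the constants in \eqref{crude} and \eqref{Fdoub} do not depend on the additive constant in $p$, when there is one.

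It remains to return to $u$. For $r\le r_0$, with $r_0$ small, we have $\Omega_{r/2}\subset\Omega\cap B_r\subset\Omega_{2r}$. Given such an $r$, let $e^{-T}=4r$, and replace $p$ by $p-c_{r'}$ with $r'=4e^{-3}r$. Note that $2r'<r/2$. By \eqref{equiv}, \eqref{Fdoub} and Lemma \ref{cacc},
\[
\|u\|_{\Omega\cap B_{2r}}\lesssim rF(T)\le re^{Cm^{8n+8}}F(T+3)\lesssim e^{Cm^{8n+8}}\|u\|_{\Omega\cap B_r}.
\]
The last inequality at $r=r_0$, in the form $F(T+3)\lesssim\|u\|_{\Omega\cap B_{r_0}}$, combines with \eqref{crude} to give $\|u\|_{\Omega\cap B_{r_0}}\ge e^{-Cm}\|u\|_\Omega$. This covers $r\ge r_0$ and proves Theorem \ref{thm2}. Theorem \ref{thm1} follows by iteration.
\end{proof}

\section{The Navier--Stokes equations}\label{sec4}

In this section we prove Theorem \ref{thm3}. We apply the reduction of Section \ref{sec2} to the Stokes system with right hand side $\int u\otimes u:\nabla v$. The result is
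\begin{equation}\label{ns}
\cL_\cB W=e^{-t/2}\cN(U,U),
\end{equation}
where $\cN$ is a pointwise bilinear map. Both $\cB$ and the coefficients of $\cN$ are holomorphic functions of $r=e^{-t}$ near $r=0$, with values in $L^\infty(\omega)$, and $\cB$ vanishes at $r=0$. On a half-cylinder, Sobolev's inequality gives
\begin{equation}\label{sob}
\|\cN(U,U')\|\lesssim\|U\|_{H^1}\|U'\|_{H^1}.
\end{equation}
We call $W$ \emph{flat} if $\|JW\|_{(T,\infty)\times\omega}=O(e^{-NT})$ as $T\to\infty$ for every $N$.

\begin{lemma}\label{decay}
Under the assumptions of Theorem \ref{thm3}, and after adding a constant to $p$, we have $F(T)\le\exp(-cT^{1+1/q})$ for some $c>0$ and all large $T$.
\end{lemma}

\begin{proof}
We have $\|u\otimes u\|_{\Omega_r}\le\|u\|_{\Omega_r}^{1/2}\|u\|_{L^6(\Omega)}^{3/2}=O(r^N)$ for every $N$. By Lemma \ref{cacc}, also $\|\nabla u\|_{\Omega_r}+\|p-c_r\|_{\Omega_r}=O(r^N)$. Hence $c_r$ converges faster than any power of $r$. After we subtract its limit from $p$, the function $W$ is flat.

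Take a large $\tau$ from Theorem \ref{carleman} and put $T=4\tau^q$. Let $\chi=0$ for $t\le T$ and $\chi=1$ for $t\ge T+1$, and put $Z=\chi W$. Then
\[
\cL Z=-\cB JZ+e^{-t/2}\cN(U,\chi U)+G,
\]
where $G$ is supported in $[T,T+1]$ and $\|G\|\lesssim1$. By \eqref{sob}, the norm of the first two terms with weight $e^{\tau t}$ is at most $C\tau e^{-T/2}\|e^{\tau t}JZ\|$. They can thus be absorbed in \eqref{carl}, and we obtain
\[
e^{2\tau T}F(2T)\lesssim e^{\tau^q+\tau}e^{\tau T}.
\]
So $F(8\tau^q)\le\exp(-2\tau^{q+1})$. Every interval $[N,2N]$ with $N$ large contains such a $\tau$, and $F$ is nonincreasing. The lemma follows.
\end{proof}

Next we continue $W$ to complex values of $t$. For $\Re\zeta>0$ let $(E_\zeta)$ be the equation obtained from \eqref{ns} by replacing $t$ with $\zeta t$ in the coefficients, and $\partial_t$ with $\zeta^{-1}\partial_t$ in both $JW$ and $J\Phi$. It makes sense for large $t$. For real $\zeta$ it is solved by $W(\zeta\,\cdot)$. The proof of the next lemma uses the parameter trick of Angenent \cite{ang}.

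\begin{lemma}\label{rotate}
Let $\beta<\pi/2$. There is $\delta>0$ with the following property. Let $|\zeta|=1$ and $|\arg\zeta|\le\beta$, and let $W_0$ be a flat solution of $(E_\zeta)$ on some half-line. Then on a smaller half-line there are flat solutions $W_a$ of $(E_{(1+a)\zeta})$, for $a\in\C$ with $|a|<\delta$, such that $a\mapsto JW_a\in L^2$ is bounded and holomorphic, and $W_a(t)=W_0((1+a)t)$ for real $a$.
\end{lemma}

\begin{proof}
Let $\cL^\zeta$ be the part of $(E_\zeta)$ that comes from $\cL$. Its pencil is $A(z/\zeta)$. Choose $c\in(0,1)$ such that $M(z/\zeta)$ has no pole on $\Re z=c$. By Proposition \ref{sector} it is bounded on that line, and the same $c$ works, with a uniform bound, for nearby $\zeta$. By compactness, the analogue of \eqref{solve} for $\cL^\zeta$ holds with a constant independent of $\zeta$ and a suitable $c=c(\zeta)$.

Let $t_*$ be large. Put $Z=\chi W_0$, where $\chi=0$ for $t\le t_*-1$ and $\chi=1$ for $t\ge t_*$. Let $g$ be the continuous function that vanishes for $t\le t_*$, equals $t$ for $t\ge2t_*$, and is affine in between. Put $\varphi_a(t)=t+ag(t)$. For small real $a$, a change of variables shows that $Z_a=(U_a,P_a)=Z\circ\varphi_a$ solves an equation of the form
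\begin{equation}\label{fixed}
\cL^\zeta Z_a=G_0+\mathbf 1_{t>t_*}\big(\mathcal E_aJZ_a+\cN_a(U_a,U_a)\big)\qquad\text{on }\R\times\omega .
\end{equation}
Here $G_0$ contains all the terms supported in $[t_*-1,t_*]$ and does not depend on $a$.

The coefficients of $\mathcal E_a$ and $\cN_a$ depend on $a$ only through $1+ag'$ and $e^{-\zeta\varphi_a/2}$. Since $0\le g'\le2$ and $\Re(\zeta\varphi_a(t))\ge\frac12t\cos\beta$ for small $a$ and $t>0$, they are holomorphic in a disc $|a|<2\delta$, and
\[
|\mathcal E_a|\lesssim|a|+o(1),\qquad|\cN_a|=o(1)\qquad\text{as }t_*\to\infty .
\]
By flatness, $\|e^{ct}G_0\|\to0$ as $t_*\to\infty$, and $\|e^{ct}J(Z\circ\varphi_a)\|\to0$ uniformly for real $|a|<2\delta$.

Fix $\delta$ small, independently of $\zeta$ and $W_0$, and then $t_*$ large. By \eqref{sob} and the contraction principle, for every complex $|a|<2\delta$ the equation \eqref{fixed} has a unique solution with $\|e^{ct}JZ_a\|\le1$. This solution is holomorphic in $a$, and by uniqueness it equals $Z\circ\varphi_a$ for real $a$. Let $W_a$ be its restriction to $t>2t_*$. There \eqref{fixed} is $(E_{(1+a)\zeta})$.

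Finally, the two-constants theorem in the disc $|a|<2\delta$ slit along $[-\delta,\delta]$ gives a number $\vartheta'>0$ such that
\[
\|JW_a\|_{(T,\infty)\times\omega}\le\Big(\sup_{-\delta\le a'\le\delta}\|JW_{a'}\|_{(T,\infty)\times\omega}\Big)^{\vartheta'},\qquad|a|<\delta,\quad T\ge2t_* .
\]
Hence every $W_a$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\beta=\pi/(2\gamma)$. Starting from $W$ at $\zeta=1$, we apply Lemma \ref{rotate} finitely many times along the arc $\{|\zeta|=1,\ |\arg\zeta|\le\beta\}$, in both directions. Consecutive families agree on a radial segment, hence on the overlap of their discs. We obtain a bounded holomorphic family $W^\zeta\in L^2((t_1,\infty)\times\omega)$, for some $t_1>0$ and all $\zeta$ near the arc.

By the identity theorem, $W^{x\zeta}=W^\zeta(x\,\cdot)$ for real $x\ge1$ close to $1$. Therefore the formula
\[
f(x\zeta)=W^\zeta(x\,\cdot)\in L^2((t_1,\infty)\times\omega),\qquad x>1,\quad|\zeta|=1,\quad|\arg\zeta|<\beta,
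\]
defines a bounded holomorphic function. Its domain contains the sector $|\arg(\zeta-1)|<\beta$. On the real axis, Lemma \ref{decay} gives
\[
\|f(x)\|\le F(xt_1)\le\exp(-c'x^{1+1/q})
\]
for large $x$. Since $1+1/q>\gamma$, Lemma \ref{pl} applied to $h=C-\ln\|f\|$ forces $f(3/2)=0$. Thus $u$ vanishes near the origin. A weak solution of the steady equations in three dimensions is real analytic in the interior, and $\Omega$ is connected. Hence $u\equiv0$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}

Here we prove Proposition \ref{sector}. As in the theory of elliptic problems with a parameter \cite{av}, we reduce it to model problems. These are solved without computing any boundary determinant. We use the norms
\[
\|U\|_z=\|\nabla U\|+|z|\,\|U\|,\qquad\|W\|_z=\|U\|_z+\|P\|,
\]
and the dual norms $\|\cdot\|_{z,*}$.

Let $0\le d\le n-1$, and let $(\cC,\Gamma_\cC)$ be a polyhedral pair in $\R^d=\operatorname{span}(e_1,\dots,e_d)$. For $\C^n$-valued $U(y)$ put $D_zU=\nabla_yU+zU\otimes e_n$. Define $A_\cC(z)$ by
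\[
\langle A_\cC(z)W,\Phi\rangle=\int_\cC2(D_zU)^\circ:D_{-z}V-P\tr D_{-z}V-Q\tr D_zU-\kappa_0PQ ,
\]
for pairs in $H^1(\cC)^n\times L^2(\cC)$ whose first component vanishes on $\Gamma_\cC$. The transpose is $A_\cC(-z)$. By dilation, the invertibility of $A_\cC(z)$, and the norm of its inverse in the above norms, depend only on $z/|z|$. If $|\chi|\le1$ and $|\nabla\chi|\le|z|$, the Leibniz rule gives
\begin{equation}\label{local}
\|A_\cC(z)(\chi W)\|_{z,*}\lesssim\|A_\cC(z)W\|_{z,*}+|z|^{-1}\|\nabla\chi\|_{L^\infty}\|W\|_z .
\end{equation}
The same holds for $A(z)$ when $|z|\ge1$.

\begin{lemma}\label{model}
$A_\cC(z)$ is invertible for every $z\in\C\setminus\R$.
\end{lemma}

\begin{proof}
For $d=0$, $A_\cC(z)$ is a matrix. It acts as $-z^2$ on $U_1,\dots,U_{n-1}$, and the block for $(U_n,P)$ has determinant $z^2(1+2(1-\frac1n)\kappa_0)\neq0$. We proceed by induction on $d$, in three steps.

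\emph{Step 1: imaginary $z$.} Let $z=i\sigma$ with $|\sigma|$ large. Let $W$ be supported in $|y|<1$, and put $\varepsilon=\|A_\cC(z)W\|_{z,*}$. Testing with $(\overline U,-\overline P)$ and taking real parts, and then testing with $(0,Q)$, we get
\[
2\|(D_zU)^\circ\|^2+\kappa_0\|P\|^2\le\varepsilon\|W\|_z,\qquad\|\tr D_zU+\kappa_0P\|\le\varepsilon .
\]
Korn's inequality for $e^{zx_n}U(y)$ on $\Pi=(\cC\cap\{|y|<1\})\times(0,1)^{n-d}$ now gives
\[
\|U\|_z^2\lesssim\varepsilon\|W\|_z+\varepsilon^2 .
\]
The lower order term in Korn's inequality is absorbed because $|\sigma|$ is large.

For the pressure we apply the Ne\v cas inequality $\|\pi\|\lesssim\|\nabla\pi\|_{H^{-1}(\Pi)}+\|\pi\|_{H^{-1}(\Pi)}$ to $\pi=e^{zx_n}P(y)$. For $v\in H^1_0(\Pi)^n$ put $V(y)=\int e^{zx_n}v\,dx_{d+1}\cdots dx_n$. Integration by parts in $x_n$ shows that
\[
\int_\Pi\pi\div v=\int_\cC P\tr D_{-z}V,\qquad\|V\|_z\lesssim\|v\|_{H^1},\qquad\|\pi\|_{H^{-1}}\lesssim|z|^{-1}\|P\| .
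\]
Testing the equation with $(V,0)$, we conclude that $\|P\|\lesssim\|U\|_z+\varepsilon$. Altogether $\|W\|_z\lesssim\varepsilon$, uniformly in $\sigma$. By dilation this holds at $z=\pm i$ for all compactly supported $W$, and by density for all $W$. Since $A_\cC(i)$ and $A_\cC(-i)$ are transposes of each other, both are invertible.

\emph{Step 2: pairs invariant under translations along a line.} After a rotation, $\cC=\cC'\times\R e_d$. Fix $z\notin\R$ and take the Fourier transform in $y_d$, with dual variable $k$. The term $zU\otimes e_n$ is replaced by $U\otimes\xi$, where $\xi=ike_d+ze_n$. The number $w^2=\xi\cdot\xi=z^2-k^2$ does not lie in $[0,\infty)$. Moreover $|w|\approx|\xi|$, and $w/|w|$ stays in a compact subset of $\C\setminus\R$, uniformly in $k\in\R$.

Hence there are complex orthogonal matrices $O$, acting in the span of $e_d$ and $e_n$ and bounded uniformly in $k$, with $O\xi=we_n$. The substitution $U\mapsto OU$, $V\mapsto OV$ preserves the boundary conditions and turns the transformed operator into $A_{\cC'}(w)$. By the induction hypothesis and Plancherel's theorem, $A_\cC(z)$ is invertible.

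\emph{Step 3: general pairs.} Finitely many open cones cover $\overline\cC\setminus\{0\}$ in such a way that in each of them $(\cC,\Gamma_\cC)$ coincides with a pair treated in Step 2. For large $L$ take a partition of unity $\chi_0,\chi_1,\dots$ with gradients $O(1/L)$, where $\chi_0$ has compact support and the other functions are supported in these cones.

Fix $z\notin\R$. Apply Step 2 to $\chi_jW$ for $j\ge1$, and Step 1 to $\chi_0W$. Using \eqref{local} with $L$ large, we obtain
\[
\|W\|_z\lesssim\|A_\cC(z)W\|_{z,*}+\|(A_\cC(z)-A_\cC(i))\chi_0W\|_{z,*}.
\]
The last operator is compact by Rellich's theorem, since each of its terms contains an undifferentiated $U$ or $V$ on a bounded set. The same estimate holds for the transpose. So $A_\cC(z)$ is a holomorphic Fredholm family on $\C\setminus\R$, and it is invertible at $\pm i$. The set where it fails to be invertible is therefore discrete. This set is also invariant under positive dilations, so it is empty.
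\end{proof}

\begin{proof}[Proof of Proposition \ref{sector}]
Let $\theta_0\in\overline\omega$, and rotate so that $\theta_0=e_n$. Take a chart at $\theta_0$ in which $(\omega,\Gamma)$ is a polyhedral pair $(\cC,\Gamma_\cC)$. After composing with a linear map, we may assume that its differential at $\theta_0$ is the identity.

On functions supported in a neighborhood of $\theta_0$, the forms of $A(z)$ and $A_\cC(z)$ differ by at most
\[
(o(1)+C|z|^{-1})\|W\|_z\|\Phi\|_z,
\]
where $o(1)\to0$ as the neighborhood shrinks. By Lemma \ref{model} and continuity, $A_\cC(z)^{-1}$ is uniformly bounded for $|\Re z|\le|\Im z|\tan\beta$, $z\ne0$. Hence
\[
\|W\|_z\lesssim\|A(z)W\|_{z,*}
\]
for large $z$ in this double sector and all $W$ supported sufficiently near $\theta_0$.

A fixed finite partition of unity and \eqref{local} extend this estimate to all $W\in X$ when $|z|$ is large. It holds for the transpose $A(-z)$ as well, so $A(z)$ is invertible. Since $\|J_{\pm z}W\|\approx\|W\|_z$ for $|z|\ge1$, the bound for $M(z)$ follows.
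\end{proof}

\end{document}
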